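\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mst}{\mathit{MST}}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds on Interference in Random Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I(V)$ be the least maximum receiver-centric interference of a connected graph on a point set $V$. For $n$ independent uniform points in the unit $d$-cube, with $d$ constant, we prove that with high probability (1)~$I(V)\in\Theta((\log n)^{1/4})$, which closes the gap left by Devroye and Morin (2012); and (2)~$I(V)=(2+o(1))(\log_2 n)^{1/4}$ when $d=1$. For arbitrary point sets we (3)~determine the worst case of $I(V)$, up to a constant factor, as a function of the size and the spread of $V$; and (4)~disprove the conjectures of Halld\'orsson and Tokuyama and of Devroye and Morin.
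\end{abstract}

\section{Introduction}

In the wireless network model of von Rickenbach et al.\ \cite{vR05,rwz09}, each node transmits far enough to reach its neighbours, and disturbs every other node within that range. The designer must connect the nodes so that none is disturbed by too many others. When $n$ nodes are placed by an adversary, some node may have to suffer interference of order $\sqrt n$.

Randomly scattered nodes are much easier to connect. Devroye and Morin \cite{dm12} showed that the optimal interference for random points in a square has order between $(\log n)^{1/4}$ and $(\log n)^{1/3}$. They asked for the true order, and proposed a deterministic conjecture that would make $(\log n)^{1/4}$ the answer.

We show that $(\log n)^{1/4}$ is the answer in every dimension, although the conjecture is false. What holds in its place is the following. If the edges of a minimum spanning tree use $\Lambda$ different length scales, and the number of nodes is polynomial in $\Lambda$, then interference $O(\sqrt\Lambda)$ can be achieved. Random point sets satisfy this condition locally, with $\Lambda$ of order $\sqrt{\log n}$.

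\subsection{The Model}

We write $\|xy\|$ for Euclidean distance, $\|e\|$ for the length of an edge, and $B(x,r)$ for a closed ball. Let $G$ be a graph on a finite set $V\subset\R^d$. The \emph{ball of} a non-isolated vertex $p$ has center $p$, and its radius is the length of the longest edge at $p$. For $x\in\R^d$, let $I(x,G)$ count the vertices whose balls contain $x$, and set
\[
 I(G)=\max_{x\in V}I(x,G),\qquad I(V)=\min\{I(G): G\text{ is a connected graph on }V\}.
\]
Let $\mst(V)$ be a minimum spanning tree of $V$, and let $D(V)$ be the ratio of its longest edge length to its shortest. Logarithms are binary unless a base is shown. Implied constants depend only on $d$, and also on $\eps$ where we write $O_\eps$. \emph{With high probability} (w.h.p.) means with probability $1-o(1)$ as $n\to\infty$.

\begin{thm}\label{thm:random}
Let $V$ consist of $n$ independent uniform points in $[0,1]^d$.
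\begin{enumerate}
\item For every constant $d\ge1$, w.h.p.\ $I(V)\in\Theta((\log n)^{1/4})$.
\item For $d=1$, $I(V)/(\log n)^{1/4}\to2$ in probability.
\end{enumerate}
\end{thm}

The lower bound in Part~1 is due to Devroye and Morin. The upper bound comes from a construction that is also optimal for worst-case point sets.

\begin{thm}\label{thm:worst}
For $n\ge2$ and $L\ge1$, let $F(n,L)$ be the maximum of $I(V)$ over all $V\subset\R^d$ with $2\le|V|\le n$ and $D(V)\le2^L$. For every constant $d\ge1$,
\[
F(n,L)\in\begin{cases}
\Theta(L)&\text{if } L\le\log n,\\[3pt]
\Theta\left(\sqrt{\dfrac{L\log n}{\log(2L/\log n)}}\right)&\text{if }\log n\le L\le n,\\[10pt]
\Theta(\sqrt n)&\text{if } L\ge n.
\end{cases}
\]
\end{thm}

\begin{thm}\label{thm:mst}
For every $k\ge3$ there is a set $V$ of $k^2$ points on a line with $I(\mst(V))\le k+2$ and $I(V)>k/2$.
\end{thm}

\subsection{Related Work}

Figure~\ref{fig:related} compares our results with the best earlier bounds that we know.

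\begin{figure}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}\hline
Point set&Dimension&Earlier bounds on $I(V)$&Here\\\hline
random&$d=1$&$\Omega((\log n)^{1/4})$, $O((\log n)^{1/3})$ \cite{dm12}&$(2+o(1))(\log n)^{1/4}$\\
random&$d=2$&$\Omega((\log n)^{1/4})$, $O((\log n)^{1/3})$ \cite{dm12}&$\Theta((\log n)^{1/4})$\\
random&$d\ge3$&$\Omega((\log n)^{1/4})$, $O((\log n)^{1/3}\sqrt{\log\log n})$ \cite{dm12}&$\Theta((\log n)^{1/4})$\\
worst, given $n$&$d\ge3$&$\Omega(\sqrt n)$ \cite{vR05}, $O(\sqrt{n\log n})$ \cite{ht08}&$\Theta(\sqrt n)$\\
worst, given $D$&$d\ge1$&$\Omega(\sqrt{\log D})$ \cite{vR05}, $O(\log D)$ \cite{ht08}&$\Theta(\log D)$\\\hline
\end{tabular}
\caption{Earlier and new bounds. Those for random sets hold w.h.p.}
\label{fig:related}
\end{figure}

Von Rickenbach et al.\ \cite{vR05} found the worst case on the line. Their lower bound is an \emph{exponential chain}, in which each gap is twice the one before. Halld\'orsson and Tokuyama \cite{ht08} treated higher dimensions by attaching each node to the nearest of a few \emph{hubs}, chosen so as to meet every well-populated cone.

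\begin{thm}[von Rickenbach et al.\ 2005; Halld\'orsson and Tokuyama 2008]
The maximum of $I(V)$ over $n$-point sets is $\Theta(\sqrt n)$ for $d\le2$, and $O(\sqrt{n\log n})$ for $d\ge3$.
\end{thm}

Theorem~\ref{thm:worst} removes the logarithm for $d\ge3$. (This particular consequence can also be obtained by using, as hubs, an approximately stable committee in the sense of Jiang, Munagala and Wang \cite{jmw20}.)

The bound $I(V)\in O(1+\log D(V))$ appears in several forms \cite{ht08,kdh11,msz11}. Maheshwari, Smid and Zeh \cite{msz11} showed that it is optimal in general metric spaces of bounded doubling dimension. For random points, Kranakis et al.\ \cite{kkmns10} found the order of $I(\mst(V))$ on the line, and Khabbazian, Durocher and Haghnegahdar \cite{kdh11} gave an $O(\log n)$ bound in higher dimensions. The closest work to ours is the following.

\begin{thm}[Devroye and Morin 2012]\label{thm:dm}
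For $n$ independent uniform points in $[0,1]^d$, w.h.p.\ $I(\mst(V))\in\Theta((\log n)^{1/2})$ and $I(V)\in\Omega((\log n)^{1/4})$. Moreover, w.h.p.\ $I(V)\in O((\log n)^{1/3})$ if $d\le2$, and $I(V)\in O((\log n)^{1/3}(\log\log n)^{1/2})$ if $d\ge3$.
\end{thm}

Devroye and Morin conjectured that $I(V)\in O(\sqrt{I(\mst(V))})$ for all $V\subset\R^d$. They also record the weaker conjecture of Halld\'orsson and Tokuyama that $I(V)\in O(\sqrt{\log D(V)})$. Theorem~\ref{thm:worst} refutes both, already on the line, but shows that the second is true when $n$ is polynomial in $\log D(V)$. By Theorem~\ref{thm:mst}, no such restriction rescues the first.

Section~\ref{sec:upper} proves the upper bounds and Section~\ref{sec:lower} the lower bounds. The only result on interference that we use without proof is the lower bound on $I(V)$ in Theorem~\ref{thm:dm}.

\section{Proof of the Upper Bounds}\label{sec:upper}

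We start from $\mst(V)$ and rewire it piece by piece. A \emph{replacement} for an edge set $E$ is a graph, on the endpoints of $E$, in which the two ends of each edge of $E$ are joined by a path. If the edges of $\mst(V)$ are partitioned and each part is replaced, the union is connected. We use throughout that
\[
I(x,G\cup G')\le I(x,G)+I(x,G').
\]

Fix a partition of $\R^d\setminus\{0\}$ into $O(1)$ cones, such that the angle between two vectors in one cone has cosine at least $7/8$. If $u,v$ lie in one cone and $\|u\|\le\|v\|$, then $\|u-v\|^2\le\|u\|^2+\|v\|^2-\frac74\|u\|\|v\|\le(\|v\|-\|u\|/2)^2$, so
\begin{equation}\label{eq:cone}
\|u-v\|\le\|v\|-\|u\|/2 .
\end{equation}

\subsection{Arbitrary Dimension}

The first lemma is a variant of the packing lemmas in \cite{dm12,kdh11,msz11}.

\begin{lem}\label{lem:pack}
For $x\in\R^d$ and $r>0$, only $O(1)$ edges of $\mst(V)$ of length at least $r$ have an endpoint in $B(x,6r)$.
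\end{lem}

\begin{proof}
Write each such edge as $pq$ with $p\in B(x,6r)$, and cover this ball by $O(1)$ sets of diameter less than $r/2$. If there are too many edges, then two of them, $pq$ and $p'q'$, have $p,p'$ in the same set and $q-p,\,q'-p'$ in the same cone. Say $\|pq\|\le\|p'q'\|$. Then $\|pp'\|<\|p'q'\|$, and \eqref{eq:cone} gives
\[
\|qq'\|<r/2+\|p'q'\|-\|pq\|/2\le\|p'q'\| .
\]
Deleting $p'q'$ leaves $p$ and $q$ in one component, so one of $pp'$ and $qq'$ reconnects the tree at smaller cost. This is a contradiction.
\end{proof}

A \emph{scale} is an interval $[2^j,2^{j+1})$ with $j\in\mathbb Z$. An edge set \emph{uses} the scales that contain its edge lengths. Applying Lemma~\ref{lem:pack} to each scale gives:
\begin{equation}\label{eq:pack}
\parbox{0.85\textwidth}{If $E\subseteq\mst(V)$ uses at most $m$ scales, then for each $x\in\R^d$ only $O(m)$ edges $e\in E$ have an endpoint within distance $3\|e\|$ of $x$. In particular, $I(x,E)\in O(m)$.}
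\end{equation}

The next lemma shields a few chosen locations from this $O(m)$ interference. It uses hubs and cones in the manner of \cite{ht08}.

\begin{lem}\label{lem:shield}
Let $E\subseteq\mst(V)$ use at most $m$ scales and have no edge shorter than $a>0$. For every finite $Z\subset\R^d$, there is a replacement $G$ for $E$ such that
\begin{enumerate}
\item $I(x,G)\in O(|Z|+m)$ for every $x\in\R^d$; and
\item $I(x,G)\in O(|Z|)$ whenever $x$ is at distance less than $a/2$ from $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $e\in E$ \emph{near} if it has an endpoint within $2\|e\|$ of $Z$. Keep the other edges. They contribute $O(m)$ at any point, and their balls stay at distance at least $a$ from $Z$.

Let $P$ be the set of endpoints of near edges. For each $z\in Z$, make hubs of all points of $P\cap B(z,a)$. Also, in each cone with apex $z$, make a hub of the point of $P\setminus B(z,a)$ closest to $z$, if there is one. By Lemma~\ref{lem:pack} there are $O(|Z|)$ hubs. Join them by any tree, and join every other point of $P$ to its nearest hub. The balls of the hubs contribute $O(|Z|)$ at any point.

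Let $p\in P$ be a non-hub, let $r_p$ be the distance to its nearest hub, and let $z\in Z$ be arbitrary. The cone at $z$ that contains $p$ contains a hub $h$ with $a<\|zh\|\le\|zp\|$. By \eqref{eq:cone},
\[
r_p\le\|ph\|\le\|pz\|-a/2 .
\]
So $B(p,r_p)$ contains no point at distance less than $a/2$ from $Z$, which proves Part~2. If $e$ is a near edge at $p$, then $p$ is within $3\|e\|$ of $Z$, so $r_p\le3\|e\|$. Part~1 now follows from \eqref{eq:pack}.
\end{proof}

We come to the main construction. We cut the scales into blocks of $m$, and in each block we shield the places that hold at least about a $1/m$ fraction of the nearby points. A point $x$ is left unshielded in a block only if the number of points around $x$ passes a power of $m$ in that block, and this cannot happen often.

\begin{lem}\label{lem:main}
Let $E\subseteq\mst(V)$ use at most $\Lambda$ scales, and let its longest edge have length $\ell$. Suppose that no ball of radius $\ell$ contains more than $N$ points of $V$. For every integer $m\ge2$, there is a replacement $G$ for $E$, with no edge longer than $\ell$, such that for all $x\in\R^d$,
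\[
I(x,G)\in O(\Lambda/m+m+m\log_mN).
\]
\end{lem}

\begin{proof}
Keep the edges longer than $\ell/3$. By \eqref{eq:pack} they contribute $O(1)$. List the scales used by the remaining edges in increasing order, and cut the list into at most $\lceil\Lambda/m\rceil$ consecutive blocks of at most $m$ scales. Let $E_k$ be the set of edges in block $k$, and let $a_k$ and $b_k$ be the least and greatest lengths in $E_k$. Each block has at least one scale, so
\begin{equation}\label{eq:sep}
a_{k+7}>64\,b_k .
\end{equation}
For an integer $j\ge1$, let $\mu(j)$ be the largest of $1,m,m^2,\ldots$ that does not exceed $j$.

\emph{Construction.} For each $k$, tile $\R^d$ by cubes of diameter $b_k$, and assign each edge of $E_k$ to a cube containing one of its endpoints. Consider a cube $Q$, with center $c$, that receives some edge. Put
\[
U=B(c,5b_k),\qquad \mu_Q=\mu(|V\cap U|).
\]
Call a ball of radius $a_k/5$ \emph{heavy} if it lies in $U$ and contains at least $\mu_Q$ points of $V$. Let $Z_Q$ be the set of centers of a maximal family of disjoint heavy balls. Since $|V\cap U|<m\mu_Q$, we have $|Z_Q|<m$.

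Replace the edges assigned to $Q$ by the graph $G_Q$ that Lemma~\ref{lem:shield} gives for $Z=Z_Q$ and $a=a_k$. The vertices of $G_Q$ lie in $B(c,3b_k/2)$. Hence its edges have length at most $3b_k\le\ell$, and its balls lie in $B(c,9b_k/2)$.

\emph{Analysis.} Fix $x\in\R^d$. In block $k$, only the $O(1)$ cubes with $\|xc\|\le9b_k/2$ can contribute at $x$. For each of them,
\[
B(x,a_k/5)\subseteq U\subseteq B(x,10b_k).
\]
Let $u_k=|V\cap B(x,a_k/5)|$ and $v_k=|V\cap B(x,10b_k)|$. All the $v_k$ are at most some $N'\in O(N)$. By \eqref{eq:sep}, $v_k\le u_{k+7}$, so each integer lies in at most seven of the intervals $(u_k,v_k]$.

Call block $k$ \emph{critical} if $(u_k,v_k]$ contains one of $1,m,m^2,\ldots$. There are at most $7(1+\log_mN')$ critical blocks. Each contributes $O(m)$ at $x$, by Part~1 of Lemma~\ref{lem:shield}.

Now let block $k$ be non-critical, and let $Q$ be one of its cubes that can contribute at $x$. Since $u_k\le|V\cap U|\le v_k$, we have
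\[
\mu_Q\le u_k\le v_k<m\mu_Q .
\]
So $B(x,a_k/5)$ is heavy, and it meets a ball of the maximal family. Thus $x$ is within $2a_k/5$ of $Z_Q$, and Part~2 of Lemma~\ref{lem:shield} gives $I(x,G_Q)\in O(|Z_Q|)$. By volume, at most $3^d$ balls of the family meet $B(x,a_k/5)$. Each of the others contains at least $\mu_Q$ of the $v_k-u_k$ points of $V$ in $B(x,10b_k)\setminus B(x,a_k/5)$. Therefore
\[
|Z_Q|\le3^d+\frac{v_k-u_k}{\mu_Q}=3^d+\sum_{u_k<j\le v_k}\frac1{\mu(j)} .
\]
Summed over all non-critical blocks, the first term gives $O(\Lambda/m+1)$. The second gives at most
\[
7\sum_{j\le N'}\frac1{\mu(j)}\le7m(1+\log_mN').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}, upper bounds]
The tree $\mst(V)$ uses at most $\min\{n,L+2\}$ scales. The bound $O(L)$ follows from \eqref{eq:pack}. The bound $O(\sqrt n)$ follows from Lemma~\ref{lem:main} with $N=n$ and $m=\lceil\sqrt n\rceil$. For $\log n\le L\le n$, put
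\begin{equation}\label{eq:sigma}
u=\frac L{\log n},\qquad\sigma=\frac{\log n}{\log 2u},\qquad\text{so that}\quad\sigma\ge\tfrac12\quad\text{and}\quad1\le u\le L/\sigma\le2u^2 .
\end{equation}
Take $m=\lceil2\sqrt{L/\sigma}\rceil$. Then $m\ge\sqrt{2u}$, so $\log_mn\le2\sigma$. Lemma~\ref{lem:main} gives $I(V)\in O(L/m+m\sigma)=O(\sqrt{L\sigma})$, as required.
\end{proof}

From now on, $K=\log n$.

\begin{proof}[Proof of Theorem~\ref{thm:random}, Part 1]
The lower bound is in Theorem~\ref{thm:dm}. For the upper bound, divide $[0,1]^d$ into cubical cells of side $h=1/\lfloor(n/4K)^{1/d}\rfloor$. For large $n$, the expected number of points in a cell is between $4K$ and $8K$. By Chernoff's bounds and a union bound, w.h.p.\ every cell contains between $1$ and $48K$ points. In that case the edges of length at most $2\sqrt d\,h$ connect $V$, so $\mst(V)$ has no longer edge. Also, every ball of radius $2\sqrt d\,h$ contains $O(K)$ points.

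For a cell $Q$, let $Q^+$ be the union of the $O(1)$ cells within distance $2\sqrt d\,h$ of $Q$. Call an edge \emph{tiny} if it is shorter than $h2^{-\sqrt K}$, and let $k=\lceil4\sqrt K\rceil$. Condition on which points fall in $Q^+$, and suppose that there are at most $CK$ of them, for a constant $C$. They are independent and uniform in $Q^+$, which has volume at least $h^d$. By removing leaves one at a time, we see that a fixed $k$-edge forest on these points has only tiny edges with probability at most $(2^{1-\sqrt K})^k$. There are at most $(CK)^{2k}$ such forests. So, for large $n$, the probability that one of them has only tiny edges is at most
\[
\bigl(2C^2K^2\,2^{-\sqrt K}\bigr)^k\le2^{-k\sqrt K/2}\le n^{-2}.
\]
Hence w.h.p.\ no $Q^+$ contains $k$ tiny edges of $\mst(V)$.

Assign each edge of $\mst(V)$ to a cell containing one of its endpoints. The edges assigned to $Q$ lie in $Q^+$. Fewer than $k$ of them are tiny, and the others use $\sqrt K+O(1)$ scales. Apply Lemma~\ref{lem:main} to these edges, with
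\[
\Lambda\in O(\sqrt K),\qquad N\in O(K),\qquad m=\lceil K^{1/4}\rceil .
\]
Since $\log_mN\in O(1)$, the replacement contributes $O(K^{1/4})$ at any point. Its balls lie within distance $O(h)$ of $Q$, so each point receives interference from only $O(1)$ cells.
\end{proof}

\subsection{The Constant on the Line}

On the line, the edges of the minimum spanning tree are the \emph{gaps} between consecutive points. For a point $y$ of the set and a gap $e$, let $r(y,e)$ be the distance from $y$ to the farther endpoint of $e$. We say that $e$ is \emph{$\alpha$-wide at $y$} if $\|e\|\ge\alpha\,r(y,e)$. Note that:
\begin{equation}\label{eq:geom}
\parbox{0.85\textwidth}{If $e$ is $\alpha$-wide at $y$ and the gap $f$ lies between $y$ and $e$, then $r(y,f)\le(1-\alpha)\,r(y,e)$.}
\end{equation}
Fix $0<\eps\le1/20$. The next construction uses groups of shrinking size, as von Rickenbach et al.\ \cite{vR05,rwz09} do for the exponential chain.

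\begin{lem}\label{lem:line}
Let $U\subset\R$ with $2\le|U|\le N$, and let $g$ be the length of its longest gap. Suppose that at most $\kappa$ gaps are $(\frac12-2\eps)$-wide at any one point of $U$. Then some connected graph $G$ on $U$, with no edge longer than $g$, has $I(G)\le\sqrt{2\kappa}+O_\eps(N^{2/5})$.
\end{lem}

\begin{proof}
Let $Z$ consist of the first point, the last point, and every $\lceil N^{4/5}\rceil$-th point of $U$, so $|Z|\in O(N^{1/5})$. Let $\delta(x)$ be the distance from $x$ to $Z$. The \emph{anchor} $z(e)$ of a gap $e$ is a point of $Z$ nearest to the segment $e$. Put $r(e)=r(z(e),e)$. The gaps with a given anchor, on a given side of it, form a \emph{list}. There are at most $2|Z|$ lists, each with at most $\lceil N^{4/5}\rceil$ gaps. We treat three kinds of gaps.

\emph{Narrow gaps} are those with $\|e\|<(\frac12-\eps)r(e)$. The distance from such a gap to $Z$ is at least $(1+4\eps)\|e\|$. For each list and each integer power $R$ of $1+\eps$, bundle the narrow gaps whose distance to $Z$ lies in $[R,(1+\eps)R)$. These gaps have length at most $(1-2\eps)R$, and their endpoints $p$ satisfy $R\le\delta(p)\le2R$.

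Replace each bundle using Lemma~\ref{lem:main} with $m=\lceil N^{2/5}\rceil$. Each replacement contributes $O(N^{2/5})$ at any point, and its balls contain only points $x$ with $2\eps R\le\delta(x)\le3R$. In particular, these balls do not cross $Z$. So a given $x$ receives interference from at most two lists and $O_\eps(1)$ values of $R$, for a total of $O_\eps(N^{2/5})$.

\emph{Exceptional gaps} are the non-narrow gaps $e$ for which $r(e)>g$, or for which some $y\in Z$ satisfies $\eps r(e)<\|y\,z(e)\|\le10r(e)$. Non-narrow gaps have $r(e)\le3g$, so by \eqref{eq:geom} each list has $O_\eps(|Z|)$ exceptional gaps. We keep them all. They contribute $O_\eps(|Z|^2)=O_\eps(N^{2/5})$.

\emph{Regular gaps} are the rest. From here on, lists contain only regular gaps, in order of decreasing $r(e)$. A regular gap $e$ \emph{hangs over} $y\in Z$ if $\|y\,z(e)\|\le\eps r(e)$; otherwise $\|y\,z(e)\|>10r(e)$. This dichotomy has the following consequences.
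\begin{enumerate}
\item[(a)] If $e$ hangs over $y$ and $r(f)\ge r(e)$, then $f$ hangs over $y$ if and only if it hangs over $z(e)$. (If $f$ hangs over one of the two, the other is within $2\eps r(f)$ of $z(f)$.)
\item[(b)] The first point of $Z$ beyond $e$ is at distance more than $10r(e)$ from $z(e)$.
\end{enumerate}
Also, if $e$ hangs over $y$ then $r(y,e)\le(1+\eps)r(e)$, so $e$ is $(\frac12-2\eps)$-wide at $y$. Thus at most $\kappa$ gaps hang over any $y\in Z$.

Put $t=\lceil\sqrt{2\kappa}\rceil+2|Z|$. We cut each list into consecutive \emph{groups}, and call the first gap of a group its \emph{leader}. Process all regular gaps in order of decreasing $r(e)$. Let $\lambda(e)$ be the number of leaders processed before $e$ that hang over $z(e)$. If the list of $e$ has a current group, and that group has size less than $t-\lambda(e)$, add $e$ to it. Otherwise $e$ becomes the leader of a new group.

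We claim that fewer than $t$ leaders hang over any $y\in Z$. Suppose not, and let $e_1,\ldots,e_t$ be the first $t$ of them. By (a), $\lambda(e_i)=i-1$. Unless $e_i$ is first in its list, the group before it therefore has at least $t-i+1$ gaps, and all of them hang over $y$. These groups are distinct, so at least $1+2+\cdots+(t-2|Z|)>\kappa$ gaps hang over $y$. This contradiction proves the claim.

The \emph{outer end} of a gap is the endpoint farther from its anchor. The \emph{hub} of a group is the outer end of its last gap. Join the other outer ends of each group to its hub. In each list, join consecutive hubs, and join the last hub to the anchor. All these edges have length at most $g$. Every outer end is now connected to its anchor. Every inner end is linked, through non-regular gaps, to its anchor or to another outer end in its list. So $G$ is connected.

It remains to bound the interference of these last edges at a point $x$. The anchors contribute at most $|Z|$. Let $y\in Z$ be nearest to $x$, and let $H<t$ be the number of leaders $e$ that hang over $y$ and have $r(e)>\delta(x)$. By \eqref{eq:geom}, each list has $O(1)$ gaps with $\delta(x)/2\le r(e)\le\delta(x)$.

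Consider a hub whose group is not first in its list, and let $e$ lead the preceding group. The ball of the hub lies within $2r(e)$ of $z(e)$. If it contains $x$, then $r(e)\ge\delta(x)/2$ and $\|y\,z(e)\|\le4r(e)$, so $e$ hangs over $y$. Hence the hubs contribute at most $H+O(|Z|)$.

Finally, let $p$ be the outer end of $e$, and suppose $p$ is not a hub and its ball contains $x$. By symmetry assume $p>z(e)$. If $h$ is the hub of its group, this ball is $[h,2p-h]$. By (b), $z(e)=y$, so $x$ determines the list of $e$. Also $r(e)\ge\delta(x)/2$, so all but $O(1)$ such points $p$ satisfy $h\le x<p$. Those that do belong to a single group, of size at least two. The last gap $f$ of this group has $r(f)\le\delta(x)$, so $\lambda(f)\ge H$. The group therefore has size at most $t-\lambda(f)\le t-H$.

The last edges thus contribute at most $t+O(|Z|)=\sqrt{2\kappa}+O(N^{1/5})$ in all.
\end{proof}

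Interference is unchanged by scaling and translation. By the standard representation of uniform spacings, we may therefore assume, in both halves of the proof of Theorem~\ref{thm:random}, Part~2, that the $n-1$ gaps of $V$ are independent exponential variables of mean $1$.

\begin{proof}[Proof of Theorem~\ref{thm:random}, Part 2, upper bound]
W.h.p.\ every gap is at most $K$, and any $\lceil11K\rceil$ consecutive gaps have total length more than $2K$. Put $\tau=2^{-K^{4/9}}$. The gaps of length at least $\tau$ then use $O(K^{4/9})$ scales. Lemma~\ref{lem:main}, with $m=\lceil K^{2/9}\rceil$, replaces them at a cost of $O(K^{2/9})$.

Deleting these gaps splits $V$ into \emph{clusters}. Let $N=\lceil2K^{5/9}\rceil$. A gap is shorter than $s$ with probability at most $s$, so some cluster has more than $N$ points with probability at most $n\tau^N\le1/n$.

Put $\theta=\frac12+2\eps$ and $\kappa=\lceil(2+\eps)\sqrt{K/\log(1/\theta)}\,\rceil$. Suppose that a cluster with at most $N$ points has $\kappa$ gaps that are $(1-\theta)$-wide at one of its points $y$. Say $\kappa_1$ of them are on the left of $y$ and $\kappa_2$ on the right. The cluster has diameter at most $N\tau\le1$. By \eqref{eq:geom}, the $j$th outermost of these gaps on either side has length at most $\theta^{j-1}$. There are at most $n(2N)^\kappa$ choices for the indices of $y$ and the gaps, and $\binom{\kappa_1}2+\binom{\kappa_2}2\ge\kappa^2/4-\kappa/2$. So this event has probability at most
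\[
n(2N)^\kappa\,\theta^{\kappa^2/4-\kappa/2}\le2^{-\eps K+o(K)}\to0 .
\]

Now apply Lemma~\ref{lem:line} to each cluster with at least two points. The resulting edges are shorter than $\tau$, so their balls contain no point of another cluster. Hence w.h.p.\ $I(V)\le\sqrt{2\kappa}+O_\eps(K^{2/9})$. The coefficient of $K^{1/4}$ in $\sqrt{2\kappa}$ tends to $2$ as $\eps\to0$.
\end{proof}

\section{Proof of the Lower Bounds}\label{sec:lower}

All our examples lie on a line. They develop the argument for the exponential chain \cite{vR05,dm12}: vertices with long outward edges all disturb the small end of the chain, and if there are few of them, they must have many neighbours. Note that a vertex lies in the ball of each of its neighbours, so its degree is at most $I(G)$.

We first show that nesting exponential chains makes their interference add up.

\begin{lem}\label{lem:nest}
Let $s,t\ge1$ be integers and $w=(t+1)^2$. There is a set $V\subset\R$ of $w^s$ points, with all distances in $[1,4^{sw}]$, such that $I(V)\ge st$.
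\end{lem}

\begin{proof}
Let $A_0=\{0\}$ and $R_s=(3^w+1)^s$, and define
\[
A_s=\bigcup_{j=1}^w\bigl(A_{s-1}+3^jR_{s-1}\bigr)\subset[0,R_s].
\]
This set has the stated size and distances. We prove the following by induction on $s\ge0$. Suppose that $V\supseteq A_s$, that all other points of $V$ are at distance at least $R_s$ from $A_s$, and that $G$ is a connected graph on $V$. Then some point of $A_s$ lies in the balls of at least $st$ vertices of $A_s$.

The case $s=0$ is trivial. For $s\ge1$, let $P_1,\ldots,P_w$ be the translates of $A_{s-1}$, from left to right. The induction hypothesis applies to each of them. So it suffices to find a part $P_j$ that is wholly contained in the balls of $t$ vertices of $A_s\setminus P_j$.

Call a vertex of $P_j$ \emph{big} if it has a neighbour in a later part or outside $A_s$. Its ball has radius at least $(3^j+1)R_{s-1}$, and so contains $P_1$. If $t+1$ parts contain big vertices, then $P_1$ is the part we want.

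Otherwise, at least $w-t=t(t+1)+1$ parts have no big vertex, and they form at most $t+1$ runs. So there are consecutive parts $P_j,\ldots,P_{j+t}$ with no big vertex. Some edge leaves each of $P_{j+1},\ldots,P_{j+t}$, and it must go to an earlier part. Its endpoint there is big, and hence lies to the left of $P_j$. So each of these $t$ parts has a vertex whose ball contains $P_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}, lower bounds]
We may assume $L\ge8$ and $n\ge8$, since otherwise the claimed bound is a constant. By Lemma~\ref{lem:nest}, $F(n,L)\ge st$ whenever $w^s\le n$ and $2sw\le L$. For $L\le\log n$, take $t=1$ and $s=\lfloor L/8\rfloor$.

For $\log n\le L\le n$, define $u$ and $\sigma$ by \eqref{eq:sigma}. If $\sigma<18$, take $s=1$ and $t=\lfloor\sqrt{L/2}\rfloor-1$. Otherwise take $s=\lfloor\sigma/18\rfloor$ and $t=\lceil\sqrt{L/\sigma}\rceil$. Then $w\le9L/\sigma\le(2u)^5$, so $2sw\le L$ and $w^s\le n$. In both cases $st\in\Omega(\sqrt{L\sigma})$.

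For $L\ge n$, use the example for $L=n$.
\end{proof}

To prove Theorem~\ref{thm:mst}, we slow the exponential chain slightly, so that each ball of the minimum spanning tree reaches back exactly $k$ points.

\begin{proof}[Proof of Theorem~\ref{thm:mst}]
Put $x_j=0$ for $j\le0$, $x_1=1$, and $x_{j+1}=2x_j-x_{j-k}$ for $j\ge1$. Let $V=\{x_1,\ldots,x_{k^2}\}$. The differences $g_j=x_{j+1}-x_j$ satisfy
\[
g_j=x_j-x_{j-k}=g_{j-1}+\cdots+g_{j-k}\qquad(j\ge1).
\]
So they are nondecreasing. Moreover $x_j\le g_{j+1}$ for $j\ge1$, since $x_1\le g_2$ and, inductively, $x_{j+1}=x_j+g_j\le g_{j+1}+g_j\le g_{j+2}$.

In $\mst(V)$, the ball of $x_j$ is $[x_{j-k},x_{j+1}]$ for $j<k^2$, and the ball of the last point contains only the last two points. Hence $I(\mst(V))\le k+2$.

Let $G$ be a connected graph on $V$, and let $t=I(G)$. If $x_j$ has a neighbour $x_i$ with $i\ge j+2$, then its ball has radius at least $g_{j+1}\ge x_j$ and contains $x_1$. There are at most $t$ such vertices, each of degree at most $t$. So at most $t^2$ edges join non-consecutive points.

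Next, cut $V$ into $k$ runs of $k$ consecutive points. If $x_jx_{j+1}$ is an edge, then the ball of $x_j$ contains the first point of its run. So there are at most $kt$ such edges. Since $G$ is connected, $k^2-1\le t^2+kt$, and for $k\ge3$ this forces $t>k/2$.
\end{proof}

For the constant on the line we use a two-sided version of the configurations in \cite{dm12,kkmns10}. For a given number of points, it is much more likely to occur than a one-sided chain, and it forces asymptotically as much interference.

\begin{proof}[Proof of Theorem~\ref{thm:random}, Part 2, lower bound]
Fix $0<\eps\le1/20$. Put $\beta=2+2\eps$, $k=\lfloor(1-\eps)\sqrt{K/\log\beta}\rfloor$ and $\gamma_j=\beta^{j-k-1}$. Call a point of $V$ a \emph{center} if, on each side of it and for each $j=1,\ldots,k+1$, the $j$th gap has length in $[\gamma_j,(1+\eps)\gamma_j]$. A given block of $2k+2$ consecutive gaps has this form with probability at least
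\[
\prod_{j=1}^{k+1}(\eps e^{-2}\gamma_j)^2=(\eps e^{-2})^{2k+2}\beta^{-k(k+1)}=n^{-(1-\eps)^2-o(1)} .
\]
There are $n^{1-o(1)}$ disjoint blocks, and they are independent. So w.h.p.\ there is a center. Take it as the origin.

For $1\le j\le k$, give \emph{level} $j$ to the $j$th point on each side, and let $P$ be the set of these $2k$ points. Define $\eta\in(0,1)$ by $1+\eta=(1+2\eps)/(1+\eps)$. Summing the gaps shows that a point $p$ of level $j$ satisfies
\[
\gamma_j\le|p|\le\gamma_{j+1}/(1+\eta).
\]

Let $G$ be a connected graph on $V$, and let $t=I(G)$. Call $p\in P$ a \emph{hub} if it has a neighbour $q$ with $|q|\ge|p|$. Whichever side $q$ is on, $\|pq\|\ge(1+\eta)|p|$, so the ball of $p$ contains $[-\eta|p|,\eta|p|]$. Hence there is an integer $c\in O_\eps(1)$ such that the ball of a hub of level $j$ contains the origin and all points of level at most $j-c$. In particular there are at most $t$ hubs.

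List the hubs as $h_1,h_2,\ldots$ in order of nonincreasing level. Each level has two points, so $h_i$ lies in the balls of at least $i-2c$ hubs. It therefore has at most $t-i+2c$ neighbours that are not hubs. Every non-hub in $P$ has a neighbour closer to the origin, which is either a hub or the origin itself. The origin has at most $t$ neighbours, so
\[
2k\le2t+\sum_{i=1}^t(t-i+2c)\le t^2/2+(2c+2)t .
\]
Thus $t\ge2\sqrt k-2c-2$. The coefficient of $K^{1/4}$ in $2\sqrt k$ tends to $2$ as $\eps\to0$.
\end{proof}

\section{Discussion}

\paragraph{Summary.}
In every constant dimension, the optimal interference of $n$ random points has order $(\log n)^{1/4}$, the square root of the interference of their minimum spanning tree. This relation fails for general point sets. By Theorems~\ref{thm:worst} and \ref{thm:mst}, the best general bound in terms of $n$ and $I(\mst(V))$ is $O(\min\{I(\mst(V)),\sqrt n\})$.

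\paragraph{Open Problem.}
We have found the leading constant only for $d=1$. Does $I(V)/(\log n)^{1/4}$ converge in probability for $d\ge2$, and to what?

\paragraph{Unit Disk Graphs.}
None of the graphs in Section~\ref{sec:upper} has an edge longer than the longest edge of $\mst(V)$, whose length we call $\ell$. So our upper bounds hold under any limit on transmission range that allows a connected network at all. (Korman \cite{k11} showed that such a limit never costs more than a constant factor.)

Suppose that each ball of radius $\ell$ contains at most $\Delta$ points. Assign the edges of $\mst(V)$ to the cells of a grid of side $\ell$, so that each cell receives $O(\Delta)$ edges. Applying Lemma~\ref{lem:main} in each cell, with $m=\lceil\sqrt\Delta\rceil$, gives interference $O(\sqrt\Delta)$. For $d\ge3$ this improves the bound $O(\sqrt{\Delta\log\Delta})$ of \cite{ht08,k11}.

\end{document}
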